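\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\ensuremath{\mathcal{H}}}

\title{\bf On the Kir\'aly--T\'othm\'er\'esz theorem for
\texorpdfstring{$t$}{t}-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-intersecting version of Ryser's conjecture says that
$\tau(\cH)\le r-t$ whenever $\cH$ is an $r$-uniform $r$-partite hypergraph in
which any two hyperedges share at least $t$ vertices, where $0<t<r$.
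Kir\'aly and T\'othm\'er\'esz \cite{KT} proved this for $t>r/4$.

We give a short proof of their theorem with no induction and no case analysis.
We show that a counterexample would be regular, with degree so large that each
of its partite classes would be a cover of size at most $r-t$.

One further paragraph extends the proof to $r\le 5t-2$. This settles the eight
exceptional pairs $(r,t)$ left open by Bishnoi, Das, Morris and Szab\'o
\cite{BDMS}.
\end{abstract}

\section{Introduction}

Let $\cH=(V,E)$ be a finite hypergraph. It is \emph{$r$-uniform $r$-partite}
if $V$ is partitioned into $r$ \emph{classes} so that each hyperedge has
exactly one vertex in each class. It is \emph{$t$-intersecting} if
$|e\cap f|\ge t$ for all $e,f\in E$. We say that a hyperedge \emph{misses} a
vertex set if it is disjoint from that set. A \emph{cover} is a vertex set
that no hyperedge misses, and $\tau(\cH)$ is the least size of a cover. The
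largest number of pairwise disjoint hyperedges is denoted by $\nu(\cH)$.

Ryser's conjecture \cite{H} is the inequality $\tau(\cH)\le(r-1)\nu(\cH)$ for
$r$-uniform $r$-partite hypergraphs. For $r=2$ this is K\H onig's theorem, and
Aharoni \cite{A} proved it for $r=3$. For intersecting hypergraphs it holds up
to $r=5$ by results of Gy\'arf\'as and Tuza (see the survey \cite{DKMS}), while
a recent preprint \cite{O} announces counterexamples for certain large $r$.

Bustamante and Stein \cite{BS} and, independently, Kir\'aly and
T\'othm\'er\'esz \cite{KT} proposed the bound $\tau(\cH)\le r-t$ for
$t$-intersecting hypergraphs. It is proved for $r\le 2t+2$ in \cite{BS} and for
$r\le 4t-1$ in \cite{KT}. Most of the work in \cite{KT} goes into the value
$r=4t-1$. There the authors choose three hyperedges with the largest common
intersection, and construct different covers in three cases according to its
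size. Bishnoi, Das, Morris and Szab\'o \cite{BDMS} determined the best possible
bound for $r\le 3t-1$. By optimizing covers inside three hyperedges, they also
proved $\tau(\cH)\le r-t$ for $r\le(36t-17)/7$, apart from eight pairs $(r,t)$.
For some small pairs, such as $(7,2)$ and $(11,3)$, their result relies on the
theorem of \cite{KT}.

In Section~\ref{sec:main} we prove the whole theorem of \cite{KT} from first
principles. The first step, a cover inside two hyperedges, is taken from
\cite[Lemmas 10 and 11]{KT}; see also \cite[Lemma 2.5]{BDMS}. Our contribution
is to replace the analysis of triples by a bijection: in a counterexample, the
hyperedges other than a given hyperedge $e$ correspond exactly to the
$t$-element subsets of $e$. This determines the number of hyperedges and every
degree. The idea of studying a counterexample through its degrees is not new.
It was used by Franceti\'c, Herke, McKay and Wanless \cite[Section 2]{FHMW} for
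hypergraphs whose hyperedges meet pairwise in exactly one vertex, and the
corresponding problem for exactly $t$ vertices is treated in
\cite[Section 3]{BDMS}. The observations behind our bijection, and the final
count, are of the kind used there.

Finally, in Section~\ref{sec:ext} we obtain the same bijection, and hence the
same bound, for $r\le 5t-2$.

\section{The case \texorpdfstring{$t>r/4$}{t > r/4}}\label{sec:main}

\begin{conj}[\cite{BS,KT}]\label{conj}
If $0<t<r$, then every $r$-uniform $r$-partite $t$-intersecting hypergraph has
a cover of size at most $r-t$.
\end{conj}

\begin{theorem}[Kir\'aly and T\'othm\'er\'esz \cite{KT}]\label{thm:main}
Let $t+1\le r\le 4t-1$. Then every $r$-uniform $r$-partite $t$-intersecting
hypergraph $\cH$ satisfies $\tau(\cH)\le r-t$.
\end{theorem}

\begin{proof}
We may assume that $\cH$ has no repeated hyperedges and no isolated vertices.
Suppose that $\tau(\cH)\ge r-t+1$, that is, every set of at most $r-t$ vertices
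is missed by some hyperedge.

\begin{claim}\label{cl:two}
Any two distinct hyperedges $e,f$ satisfy $|e\cap f|<r-t$ and
$|e\cap f|\le r-3t+1$.
\end{claim}

\begin{proof}
If $e$ and $f$ had $r-t$ common vertices, then a hyperedge missing these
vertices would have to agree with both $e$ and $f$ in all the other $t$
classes, forcing $e=f$. So $|e\cap f|<r-t$, and some hyperedge misses
$e\cap f$. It meets $e$ in at least $t$ classes and $f$ in at least $t$ other
classes, hence $e$ and $f$ differ in at least $2t$ classes.

Choose $2t-1$ classes where they differ, and delete from $e\cup f$ its two
vertices in each of them. What remains is a cover, because a hyperedge $h$
missing it would have $|h\cap e|+|h\cap f|\le 2t-1$. Thus
$2r-|e\cap f|-2(2t-1)\ge r-t+1$, which is the second inequality.
\end{proof}

\begin{claim}\label{cl:bij}
For every hyperedge $e$, the map $f\mapsto e\cap f$ is a bijection from
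$E-\{e\}$ to the family of $t$-element subsets of $e$.
\end{claim}

\begin{proof}
As $r-3t+1\le t$, Claim~\ref{cl:two} shows that distinct hyperedges have
exactly $t$ common vertices. The map is surjective: if $T\subseteq e$ and
$|T|=t$, then some hyperedge misses $e-T$, and it meets $e$ in $T$.

Suppose that $e\cap f=e\cap g=T$ for three distinct hyperedges $e,f,g$. Then
also $f\cap g=T$, so the sets $e-T$, $f-T$ and $g-T$ are pairwise disjoint.
Since $|T|<r-t$ by Claim~\ref{cl:two}, some hyperedge misses $T$. It has at
least $t$ vertices in each of these three sets. This is impossible, as the
three sets lie in the same $r-t<3t$ classes.
\end{proof}

Now take any vertex $v$ and a hyperedge $e$ containing it. A fraction $t/r$ of
the $t$-element subsets of $e$ contain $v$, so by Claim~\ref{cl:bij} the degree
of $v$ is
\[
1+\frac tr\,\bigl(|E|-1\bigr)>\frac tr\,|E|.
\]
The degrees in a class add up to $|E|$, hence each class has fewer than $r/t$
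vertices. But a class is a cover, so
\[
\tau(\cH)<\frac rt=\frac{r-t}{t}+1\le r-t+1,
\]
a contradiction.
\end{proof}

\begin{remark}
The theorem is also stated in \cite{KT} for a complete graph in which each edge
has at least $t$ out of $r$ colors. To recover that form, let the $i$th class
consist of the components of color $i$ (including the one-vertex components),
and for each vertex of the graph form a hyperedge from the $r$ components
containing it. This hypergraph is $t$-intersecting, so at most $r-t$
monochromatic components cover the vertices of the graph.
\end{remark}

\section{The conjecture in the case
\texorpdfstring{$r\le 5t-2$}{r <= 5t-2}}\label{sec:ext}

The assumption $r\le 4t-1$ was used only in the proof of Claim~\ref{cl:bij}.
Here we prove that claim in a wider range, using a cover inside three
hyperedges of the type considered in \cite{KT} and \cite[Lemma 2.7]{BDMS}.

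\begin{theorem}\label{thm:ext}
Conjecture~\ref{conj} holds for $t+1\le r\le 5t-2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may write $r=4t-1+j$ with $1\le j\le t-1$. Let
$\cH$ be a counterexample with no repeated hyperedges and no isolated vertices.
By Claim~\ref{cl:two}, distinct hyperedges have at most $t+j$ common vertices.

Let $T$ be a $t$-element subset of a hyperedge $e$, and let $f$ be a hyperedge
missing $e-T$, so that $e\cap f=T$. Suppose that a third hyperedge $g$ contains
$T$. Put $A=(e\cap g)-T$ and $B=(f\cap g)-T$. By the symmetry between $e$ and
$f$ we may assume $|B|\le|A|\le j$. Choose $j$ classes disjoint from $T$,
including all classes that meet $A$, and let $W$ be the set of vertices of
$e\cup f\cup g$ in these classes. Then $|W|\le 3j-|A|$, so the set
$C=T\cup B\cup W$ satisfies
\[
|C|\le t+3j\le 3t-1+j=r-t.
\]
Since $C\supseteq T\cup A\cup B$, the sets $e-C$, $f-C$ and $g-C$ are pairwise
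disjoint. Together they occupy at most $r-t-j=3t-1$ classes, so no hyperedge
has $t$ vertices in each of them. Hence $C$ is a cover, a contradiction.

Thus every $t$-element subset $T$ of $e$ lies in exactly one other hyperedge,
and that hyperedge meets $e$ precisely in $T$. As every hyperedge contains some
such $T$, the conclusion of Claim~\ref{cl:bij} holds. The degree count in the
proof of Theorem~\ref{thm:main} now gives a contradiction.
\end{proof}

\begin{remark}
The pairs excluded in \cite[Corollary 1.6]{BDMS} are $(12,3)$, $(13,3)$,
$(16,4)$, $(17,4)$, $(18,4)$, $(22,5)$, $(23,5)$ and $(28,6)$. All of them
satisfy $r\le 5t-2$. Combining that corollary with Theorem~\ref{thm:ext}, we see
that Conjecture~\ref{conj} holds for $r\le(36t-17)/7$ without exception.
\end{remark}

\end{document}
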